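# Nakajima quiver varieties in dimension four with arbitrary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lewis and Shlykov classified the 4d Nakajima quiver varieties whose deformation and stability parameters both vanish. This paper removes that restriction. We classify all 4d quiver varieties up to Poisson isomorphism, whether or not they are smooth or affine. Apart from one exceptional involution, the symmetries of the parameter space come from reflection functors and graph automorphisms. The main step holds in every dimension: by counting rational curves in twistor families, we recover the secondary arrangement from the Poisson structure of any single deformation, with no condition at infinity.

## 1. Introduction

Let $Q$ be a finite quiver with vertex set $Q_0$, loops allowed, and let $\alpha\in\mathbb N^{Q_0}$. The group $G(\alpha)=\prod_i GL_{\alpha_i}(\mathbb C)$ acts on $T^*\mathrm{Rep}(Q,\alpha)$ with moment map $\mu$. A *parameter* $\zeta=(\lambda,\theta)$ consists of $\lambda\in\mathbb C^{Q_0}$ and $\theta\in\mathbb Q^{Q_0}$ with $\lambda\cdot\alpha=\theta\cdot\alpha=0$. It defines the Nakajima quiver variety
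$$\mathfrak M_\zeta(\alpha)=\mu^{-1}(\lambda)^{\theta\text{-ss}}/\!\!/G(\alpha),$$
which we regard as a reduced Poisson variety. This includes the framed quiver varieties [CB1, §1]. Isomorphisms of quiver varieties are Poisson unless stated otherwise.

Lewis and Shlykov [LS, Thms. 1.1, 1.3] classified the 4d quiver varieties with $\zeta=0$. They list the dimension vectors and distinguish the cones by their symplectic leaves and their numbers of resolutions. For generic $\lambda$ the varieties become smooth and affine, and these invariants are trivial.

The general classification results for nonzero parameters prescribe the behaviour at infinity. Namikawa [Nm] and Losev [Lo] treat Poisson deformations equipped with a filtration. Kotani's Torelli theorem [Ko] treats hyperkähler metrics asymptotic to a fixed cone. An arbitrary Poisson isomorphism need not respect either structure. The unfiltered problem was solved by Castellan [Ca] for affine surfaces of types $A$ and $D$. Here we solve it for all 4d quiver varieties.

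### 1.1. Main results

Let $\mathcal L$ be the set of weighted graphs, up to isomorphism, assembled from the blocks in Table 1 as explained in §1.3. It consists of the list in [LS, Thm. 1.1] together with the vectors $\mathrm{III}(2\Delta)$, which give symmetric squares of Kleinian singularities.

**Table 1.** Blocks for the dimension vectors in $\mathcal L$.

| Type | Size | Blocks |
|---|---|---|
| I (total size 3) | 1 | an edge $ab$; $(A_r,\varpi_1)$ |
| | 2 | $(A_r,\varpi_2)_{r\ge3}$, $(D_r,\varpi_1)_{r\ge4}$, $(D_5,\varpi_5)$, $(E_6,\varpi_1)$ |
| | 3 | $(A_r,\varpi_3)_{r\ge5}$, $(D_6,\varpi_6)$, $(D_7,\varpi_7)$, $(E_7,\varpi_7)$ |
| II (total size 4) | 2 | a loop at $a$; $(\Delta,\vartheta)$ |
| | 4 | $(\Delta,\Lambda)$, with $\Lambda$ in the root lattice and $(\Lambda,\Lambda)=4$ |
| III (total size 5) | 1 | $(A_1,\varpi_1)$ |
| | 2 | $(A_3,\varpi_2)$, $(D_r,\varpi_1)_{r\ge4}$ |
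| | 3 | $(A_5,\varpi_3)$, $(D_6,\varpi_6)$, $(E_7,\varpi_7)$ |
| | 4 | $(A_7,\varpi_4)$, $(D_8,\varpi_8)$, $(\Delta,\vartheta)$ |
| | 5 | $(A_9,\varpi_5)$, $(D_{10},\varpi_{10})$ |

Parameters are linear functions on $N=N_\alpha=\mathbb Z^{Q_0}/\mathbb Z\alpha$. We write $\bar\gamma$ for the class of $\gamma$ in $N$, and $g\zeta=\zeta\circ g^{-1}$ for a lattice isomorphism $g$.

A *wall* is a line $\ell\subset N_{\mathbb Q}$ such that $\alpha$ is a sum of two or more positive roots with classes in $\ell$. The hyperplanes $\ell^\perp$ form the secondary arrangement of [BCS] and [LS, §5.3]. Proposition 3.2 lists the walls for $\alpha\in\mathcal L$.

Write $\zeta\sim\zeta'$ if $\lambda=\lambda'$ and $\theta,\theta'$ have the same sign ($+$, $-$ or $0$) on a generator of each wall killed by $\lambda$.

For $\alpha\in\mathcal L$, let $\Gamma_\alpha\subset GL(N)$ be the finite group generated by:

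- the reflections at the balanced vertices;
- the automorphisms of the weighted graph;
- for $\alpha=\mathrm{III}(2A_1)$ only, the involution $\tau$ exchanging the basis vectors $\bar\delta$ and $\bar e_1$, where $1$ is the balanced vertex of weight two.

**Theorem 1.1.**

1. *Every 4d Nakajima quiver variety is isomorphic to $\mathfrak M_\zeta(\alpha)$ for a unique $\alpha\in\mathcal L$ and some $\zeta$.*
2. *For $\alpha\in\mathcal L$, we have $\mathfrak M_\zeta(\alpha)\cong\mathfrak M_{\zeta'}(\alpha)$ if and only if $\zeta'\sim g\zeta$ for some $g\in\Gamma_\alpha$.*

*For smooth varieties the same classification holds up to biholomorphisms preserving the symplectic form.*

**Remark 1.2.** The Poisson structure cannot be dropped. By Danielewski's fibre product argument [Da], the variety $\{xy=f(z)\}\times\mathbb C^2$ depends only on $\deg f$ when $f$ has simple roots. In contrast, Theorem 1.1 shows that $\mathbb C^2$ cancels from Poisson isomorphisms: if $S,S'$ are 2d quiver varieties and $S\times\mathbb C^2\cong S'\times\mathbb C^2$, then $S\cong S'$.

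Call $\alpha$ *basic* if it lies in $\Sigma_0$ and has an entry equal to $1$, or if it is some $\mathrm{III}(2\Delta)$. Every member of $\mathcal L$ is basic.

A parameter is *subgeneric on* a wall $\ell$ if the vectors $0<\gamma<\alpha$ that it kills are exactly those with $\bar\gamma\in\ell$. For such a parameter, the codimension of the singular locus depends only on $\ell$. We denote it by $2k(\ell)$.

**Theorem 1.3.** *Let $\alpha,\alpha'$ be basic, of any dimension, and suppose $\mathfrak M_\zeta(\alpha)\cong\mathfrak M_{\zeta'}(\alpha')$. Then there is an isomorphism $g:N_\alpha\to N_{\alpha'}$ such that*

1. *$g$ maps the walls of $\alpha$ bijectively to those of $\alpha'$, and $k(g\ell)=k(\ell)$;*
2. *$\zeta'\sim g\zeta$;*
3. *$g$ is the map on $H_2$ induced by a diffeomorphism of symplectic resolutions.*

*For smooth varieties it suffices to have a biholomorphism preserving the symplectic form.*

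**Corollary 1.4.** *Let $\alpha,\alpha'$ be basic and fix $\zeta$.*

1. *Up to $\sim$, only finitely many $\zeta'$ satisfy $\mathfrak M_{\zeta'}(\alpha')\cong\mathfrak M_\zeta(\alpha)$.*
2. *Suppose all entries of $\alpha$ and $\alpha'$ equal $1$. Then $\mathfrak M_{\zeta'}(\alpha')\cong\mathfrak M_\zeta(\alpha)$ if and only if some isomorphism $g$ of the gauge tori $N\otimes\mathbb C^\times$ identifies their symplectic representations and satisfies $\zeta'\sim g\zeta$.*

For $\zeta=\zeta'=0$, part (2) is contained in Nagaoka's work on hypertoric varieties [Ng]. Above dimension four and outside this toric case, we obtain necessary conditions for isomorphism, not a full classification.

### 1.2. Structure of the paper

Section 2 collects facts on quiver varieties, roots and resolutions. Section 3 reduces to $\mathcal L$, computes the walls and realises $\Gamma_\alpha$. Section 4 shows that counts of rational curves in the twistor family depend only on the holomorphic symplectic structure, and that they detect the walls. Section 5 proves the main results.

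### 1.3. Notation

We write $(\cdot,\cdot)$ for the symmetric Euler form, $e_i$ for the coordinate vectors, and $p(\gamma)=1-\frac12(\gamma,\gamma)$. Vertices of weight zero are deleted. A vertex is *balanced* if $(\alpha,e_i)=0$.

The set $\Sigma_\zeta$ consists of the positive roots $\gamma$ killed by $\zeta$ such that $p(\gamma)>\sum p(\gamma_j)$ for every decomposition into two or more positive roots killed by $\zeta$.

The symbol $\Delta$ denotes a connected $ADE$ diagram or its root system. Its highest root is $\vartheta$, its fundamental weights $\varpi_i$ are numbered as in Bourbaki, and $\delta$ is the minimal imaginary root of its extended diagram.

In Type I there are two unbalanced vertices $a,b$, both of weight $1$. In Types II and III there is one unbalanced vertex $a$, of weight $1$ and $2$ respectively. To these one attaches blocks, with repetition allowed, of the total size stated in Table 1.

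A block $(\Delta,\Lambda)$ has $\Lambda$ dominant. Its vertex $i$ is joined to $a$ by $(\Lambda,e_i)$ edges and, in Type I, to $b$ by $(-w_0\Lambda,e_i)$ edges. Its weights are those that make its vertices balanced. The Type III vector with blocks $(\Delta,\vartheta)$ and $(A_1,\varpi_1)$ is $\mathrm{III}(2\Delta)=2\delta+e_\infty$.

For $\alpha\in\mathcal L$, the balanced vertices span a finite root system $\Phi$, whose Weyl group $W$ fixes $\alpha$. Each unbalanced vertex $v$ determines a dominant weight $\Lambda_v\in\mathbb Q\Phi$ such that $e_v+\Lambda_v$ is orthogonal to $\Phi$. Then
$$\alpha=\sum_v\alpha_v(e_v+\Lambda_v).$$

## 2. Preliminaries

### 2.1. Quiver varieties

Points of $\mathfrak M_\zeta(\alpha)$ are $\theta$-polystable modules over the deformed preprojective algebra. Each $\eta\in N^*$ is a character of $G(\alpha)/\mathbb C^\times$, and gives a line bundle $L_\eta$ on the stable locus.

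**Theorem 2.1** ([CB1], [CB2], [CB3], [BS], [BC, §3]).

1. *Stable modules of dimension $\gamma$ exist exactly when $\gamma\in\Sigma_\zeta$. They form a variety of dimension $2p(\gamma)$.*
2. *$\mathfrak M_\zeta(\alpha)$ is nonempty exactly when $\alpha$ is a sum of positive roots killed by $\zeta$. It is then irreducible and normal, with symplectic singularities. There is a coarsest decomposition $\alpha=\sum n_j\sigma_j$ into distinct elements of $\Sigma_\zeta$, and $\mathfrak M_\zeta(\alpha)\cong\prod_j S^{n_j}\mathfrak M_\zeta(\sigma_j)$.*
3. *If $\alpha\in\Sigma_\zeta$, the smooth locus is the stable locus.*
4. *Let $x=\bigoplus M_j^{n_j}$ be polystable, with $\dim M_j=\gamma_j$. Its ext-quiver has $p(\gamma_j)$ loops at $j$ and $-(\gamma_i,\gamma_j)$ edges between $i$ and $j$. For $\tilde\theta$ near $\theta$, consider the projective map*
$$\pi:\mathfrak M_{(\lambda,\tilde\theta)}(\alpha)\to\mathfrak M_\zeta(\alpha).$$
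*Analytically locally over $x$, it is the map $\mathfrak M_{(0,(\tilde\theta\cdot\gamma_j))}(\mathbf n)\to\mathfrak M_0(\mathbf n)$ for the ext-quiver, over the origin. This identification respects stabilisers and takes $L_\eta$ to $L_{(\eta\cdot\gamma_j)}$.*

The standing assumption of [BS], that $\lambda$ is real when $\theta\ne0$, is not needed for these statements. After a generic hyperkähler rotation, $\lambda$ kills only those $0<\gamma\le\alpha$ that $\zeta$ kills, so $\theta$ may be replaced by $0$. Rotation preserves direct sum decompositions, so (1), connectedness and the bijectivity of the map in (2) follow from the affine case. Part (4) is an application of Luna's slice theorem, and it gives the remaining local assertions.

We use three standard kinds of isomorphism.

- **Graph isomorphisms.** The Poisson variety depends only on the weighted graph and $\zeta$.
- **Reflections.** If $i$ is loop-free and $\zeta\cdot e_i\neq0$, then $\mathfrak M_\zeta(\alpha)\cong\mathfrak M_{s_i\zeta}(s_i\alpha)$. See [Ma], and [BL, §2.1] for compatibility with the symplectic forms.
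- **Gluing.** Suppose the graph is the union of two subgraphs meeting in a single vertex of weight $1$. Then both $G(\alpha)/\mathbb C^\times$ and its representation split as products. So $\mathfrak M_\zeta(\alpha)$ is the product of the two quiver varieties, and every pair of parameters occurs.

### 2.2. Root combinatorics

**Lemma 2.2.** *Let $\alpha\in\mathcal L$ and let $0<\gamma<\alpha$ be a root. Then one of the following holds.*

1. *$(\gamma,\alpha)=0$ and $\gamma\in\Phi$.*
2. *$(\gamma,\alpha)=-1$ and $\alpha$ has Type I or III. Either $\gamma\in We_v$ for an unbalanced $v$, or $\alpha=\mathrm{III}(2\Delta)$ and $\gamma\in\{\delta,\delta+e_\infty\}$.*
3. *$(\gamma,\alpha)=-2$ and $p(\gamma)\le1$.*

*Moreover, $\alpha-\rho$ is a positive isotropic root for each positive $\rho\in\Phi$. In Types I and III, the set $\bigcup_vWe_v$ is preserved by $\beta\mapsto\alpha-\beta$.*

*Proof.* We have $(\gamma,\alpha)=\sum_v\gamma_v(e_v,\alpha)\in\{0,-1,-2\}$. The value $0$ means that $\gamma\in\mathbb Z\Phi$. The value $-2$ means that $\alpha-\gamma\in\mathbb Z\Phi$, and then $(\gamma,\gamma)=-2+|\alpha-\gamma|^2\ge0$.

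The value $-1$ occurs only in Types I and III, for $\gamma=e_v+\gamma'$ with $\gamma'\in\mathbb Z\Phi$. Any vector of this form satisfies
$$(\gamma,\gamma)=2+|\Lambda_v-\gamma'|^2-|\Lambda_v|^2.$$
Unless $\alpha=\mathrm{III}(2\Delta)$, Table 1 shows that $\Lambda_v$ is minuscule. Its $W$-orbit is then the set of shortest vectors in $\Lambda_v+\mathbb Z\Phi$. So $(\gamma,\gamma)\le2$ forces $\gamma\in We_v$.

For $\mathrm{III}(2\Delta)$ we have $\Lambda_a=\vartheta+\frac12e_\infty$. The vectors of the same length in its coset again form one orbit. The only shorter ones are $\pm\frac12e_\infty$, which give $\delta$ and $\delta+e_\infty$.

If $\beta\in We_v$, then $\alpha-\beta$ also has the above form and has square $2$. This proves the last assertion.

Finally, $\alpha-\rho$ is $W$-conjugate to $\alpha-\vartheta$, where $\vartheta$ is the highest root of a component of $\Phi$. For $\alpha\in\Sigma_0$ this is the minimal imaginary root of an extended Dynkin subgraph [LS, §4.5]. For $\mathrm{III}(2\Delta)$ it is $2\delta$ or $s_as_\infty\delta$. ∎

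It follows that a basic $\alpha$ lies in $\Sigma_\zeta$ for every parameter $\zeta$, with one exception. If $\alpha=\mathrm{III}(2\Delta)$ and $\zeta\cdot\delta=0$, the coarsest decomposition is $2\delta+e_\infty$ and $\mathfrak M_\zeta(\alpha)=S^2\mathfrak M_\zeta(\delta)$. We call this the *symmetric square case*.

### 2.3. Chambers and resolutions

Let $\alpha$ be basic and fix $\lambda$. The hyperplanes $\ell^\perp$, for the walls $\ell$ killed by $\lambda$, divide $N^*_{\mathbb R}$ into *chambers*. Call $\theta$ *general* if it kills no $0<\gamma<\alpha$.

For general $\tilde\theta$ near $\theta$, the map $\pi$ is a symplectic resolution. If $\alpha\in\Sigma_\zeta$, it is an isomorphism over the stable locus. In the symmetric square case, a generic point has ext-quiver $1-1-1$ with a loop at each end. The corresponding variety is $\mathbb C^4$ for every stability parameter, so $\pi$ is again birational.

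The bundles $L_\eta$ assign a class in $N$ to each complete curve in the resolution. By Theorem 2.1(4), a curve over $x$ has class in the span of the $\bar\gamma_j$.

**Lemma 2.3.**

1. *All $\theta$ in a chamber $C$ have the same stable modules and define the same smooth variety $Y_C$. Each facet of $C$ is cut out by the class of a complete curve. Hence $C$ is the set of $\eta$ that are positive on all complete curves in $Y_C$.*
2. *If $\zeta\sim\zeta'$, then $\mathfrak M_\zeta(\alpha)\cong\mathfrak M_{\zeta'}(\alpha)$.*
3. *The walls span $N_{\mathbb Q}$, and $H_2(Y_C,\mathbb Z)\to N$ is an isomorphism.*

*Proof.* (1) A generic segment crosses the hyperplanes $\gamma^\perp$ one at a time. Strictly semistable modules exist at a crossing only if $\bar\gamma$ spans a wall killed by $\lambda$. So all general $\theta\in C$ have the same stable modules. By convexity these modules are stable for every $\theta\in C$. Since $\pi$ is surjective, there are no other semistable modules.

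At a generic point of a facet $\ell^\perp$ the quiver variety is singular, either by Theorem 2.1(3) or because it is a symmetric square. So $\pi$ contracts a curve, whose class spans $\ell$. Finally, $L_\theta$ is ample for $\theta\in C$.

(2) For $\theta\in\overline C$, the normal variety $\mathfrak M_\zeta(\alpha)$ is obtained from $Y_C$ by contracting the curves killed by $\theta$. Curve classes are nonnegative on $\overline C$. So this set of curves depends only on the smallest face containing $\theta$.

(3) Take $\lambda=0$, and suppose $\eta$ kills all walls. Every module in $Y_C$ is $(\theta+t\eta)$-stable for all $t$, so $\eta$ kills the dimension vectors of its submodules. A module over the origin of $\mathfrak M_0(\alpha)$ has the vertex simples as composition factors. Hence $\eta=0$.

Since $\alpha$ has an entry $1$, the variety $Y_C$ is a framed quiver variety. Kirwan surjectivity [MN] says that its integral cohomology is generated by tautological classes. In particular $N^*\to H^2(Y_C,\mathbb Z)$ is onto and $H_2$ is torsion-free.

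For all $\lambda$ and $C$, these varieties are diffeomorphic compatibly with the tautological bundles ([N1, §4], or Lemma 4.1). Each wall is spanned by a curve class in one of them. So $N^*\to H^2$ is also injective. ∎

The next lemma is proved for the cones in [BC] and [BCS].

**Lemma 2.4.** *Every projective symplectic resolution $Z$ of $X=\mathfrak M_\zeta(\alpha)$ is isomorphic over $X$ to some $Y_C$ with $\theta\in\overline C$.*

*Proof.* Take $\theta_1$ general and near $\theta$, with resolution $Y$. Crepant resolutions are isomorphic in codimension one. So a relatively ample $\mathbb Q$-divisor on $Z$ gives a relatively movable divisor $D$ on $Y$. After scaling $D$, adding the pullback $L_\theta$ and perturbing, we may assume that its class $\eta$ is general and near $\theta$. We may also assume that the segment from $\theta_1$ to $\eta$ is generic.

At the first wall crossed by this segment, $Y$ has a contraction over $X$ whose curves have negative degree on $D$. These curves cannot cover a divisor, because $D$ is movable. So the contraction is small, and we are not in the symmetric square case.

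The resolutions on both sides therefore contain the stable locus of the crossing point, with complement of codimension at least two. The tautological bundles agree there, so the strict transform of $D$ still has class $\eta$.

Continuing, we reach a chamber $C\ni\eta$. There $D$ is relatively ample. Thus $Y_C$ and $Z$ are the relative Proj of the same algebra. ∎

**Lemma 2.5.** *Let $\zeta$ be subgeneric on a wall $\ell$, and put $k=k(\ell)$. Near some point of $\mathfrak M_\zeta(\alpha)$, the map $\pi$ is the product of a ball $B$ with a resolution $\tilde S\to S$, where either $\tilde S=T^*\mathbb P^k$, or $k=1$ and $S$ is a Kleinian singularity.*

*Proof.* In the symmetric square case, take a point of the diagonal. The local model is $\mathrm{Hilb}^2\mathbb C^2=\mathbb C^2\times T^*\mathbb P^1$.

Otherwise take a point of a singular stratum of maximal dimension. Its local model $\mathfrak M_0(\mathbf n)$ has just two strata, so every non-simple semisimple module of dimension $\mathbf n$ is fixed by $G(\mathbf n)$. In particular, loops occur only at vertices of weight $1$. They contribute a smooth factor, and we delete them.

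Now $\mathbf n\in\Sigma_0$ is not a coordinate vector, so $(\mathbf n,\mathbf n)\le0$. Following a standard argument for critical quadratic forms, choose a minimal $0<\gamma\le\mathbf n$ with $q=\frac12(\gamma,\gamma)\le0$. Minimality gives $(\gamma,e_j)\le q$ on the support of $\gamma$, and hence $2q\le q\sum_j\gamma_j$.

If $q<0$, then $\gamma=e_i+e_j$, with at least three edges between $i$ and $j$. If $q=0$, then $\gamma$ is the vector $\delta$ of an extended Dynkin subgraph. In both cases there is a simple module of dimension $\gamma$. Its direct sum with vertex simples is not fixed by $G(\mathbf n)$, so $\gamma=\mathbf n$. These two possibilities give the stated models. ∎

## 3. The dimension vectors

### 3.1. Reduction to the list

**Proposition 3.1.** *Every 4d quiver variety is isomorphic to some $\mathfrak M_\zeta(\alpha)$ with $\alpha\in\mathcal L$.*

*Proof.* By Theorem 2.1(2), the variety has one of three forms:

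- $\mathfrak M_\zeta(\sigma)$ with $\sigma\in\Sigma_\zeta$ and $p(\sigma)=2$;
- a product of two such varieties with $p(\sigma)=1$;
- the symmetric square of one with $p(\sigma)=1$.

If $(\sigma,e_i)>0$, then $\zeta\cdot e_i\ne0$. Otherwise the decomposition $\sigma=s_i\sigma+(\sigma,e_i)e_i$ would contradict $\sigma\in\Sigma_\zeta$. So we may reflect at $i$, obtaining $s_i\sigma\in\Sigma_{s_i\zeta}$ of smaller height. We may therefore assume $(\sigma,e_i)\le0$ for all $i$.

If $p(\sigma)=1$, then $\sigma=\delta$ for an extended Dynkin graph or a single loop. Products of two such varieties have Type II by gluing. Symmetric squares come from $2\delta+e_\infty$.

If $p(\sigma)=2$, then [LS, §3.3] shows that $\sigma$ lies in $\mathcal L$, or has the form $2\delta+e_\infty$, or consists of two vectors $\delta$ joined by a chain of weight-one vertices. In the last case gluing gives a product of two surfaces, because the quiver variety of $1-1$ is a point.

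It remains to treat $2\delta+e_\infty$ for the single loop, which is not in $\mathcal L$. Splitting off the traces of the two $2\times2$ matrices gives $\mathbb C^2\times S$. Here $S$ is $\mathbb C^2/\{\pm1\}$, its resolution, or a semisimple coadjoint orbit of $\mathfrak{sl}_2$. These are the quiver surfaces of type $A_1$, so the variety has Type II. ∎

### 3.2. The walls

For $\alpha\in\mathcal L$, let $\mathcal D$ and $\mathcal F$ be the sets of primitive vectors of $N$ on walls with $k=1$ and $k=2$ respectively. We identify $\Phi$ with its image in $N$.

**Proposition 3.2.** *These sets are as follows.*

| $\alpha$ | $\mathcal D$ | $\mathcal F$ | $N/\mathbb Z\mathcal D$ |
|---|---|---|---|
| Type I | $\Phi$ | $W\bar e_a\sqcup W\bar e_b$ | $\mathbb Z$ |
| Type II | $\Phi$ | $\emptyset$ | $0$ |
| Type III, in $\Sigma_0$ | $\Phi$ | $W\bar e_a$ | $\mathbb Z/2$ |
| $\mathrm{III}(2\Delta)$ | $\Delta\cup\{\pm\bar\delta\}$ | $\pm\bar\delta+\Delta$ | $0$ |

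*Proof.* Since $(\alpha,\alpha)=-2$, any proper decomposition of $\alpha$ into roots has a summand of kind (1) or (2) in Lemma 2.2. So every wall is spanned by a listed vector. In the last row we use $\bar e_\infty=-2\bar\delta$.

Conversely, for positive $\rho\in\Phi$, the decomposition $\rho+(\alpha-\rho)$ gives a wall with a surface of singular points. For $\beta\in We_v$ in Type I or III, Lemma 2.2 shows that $\beta+(\alpha-\beta)$ is the only decomposition on the line $\mathbb Q\bar\beta$. Both roots are real, so this is a wall with just one singular point.

The lattice $N$ is, row by row,
$$\mathbb Z\Phi\oplus\mathbb Z\bar e_a,\qquad\mathbb Z\Phi,\qquad\mathbb Z\Phi+\mathbb Z\Lambda_a,\qquad\mathbb Z\Delta\oplus\mathbb Z\bar\delta.$$
This gives the last column, and primitivity in all rows but the third. In the third row $\Lambda_a=-\bar e_a$ is minuscule with square $5/2$. So nonzero vectors have square at least $2$, and those of square $2$ or $5/2$ are primitive. ∎

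### 3.3. Symmetries

**Proposition 3.3.** *For $\alpha\in\mathcal L$ and $g\in\Gamma_\alpha$, we have $\mathfrak M_{g\zeta}(\alpha)\cong\mathfrak M_\zeta(\alpha)$.*

*Proof.* Graph automorphisms are covered by §2.1. So is the reflection at a balanced vertex $i$, unless $\zeta\cdot e_i=0$, in which case $s_i\zeta=\zeta$. It remains to realise $\tau$ for $\alpha=\mathrm{III}(2A_1)$. Here
$$\mathfrak M_0(\alpha)=S^2(\mathbb C^2/\{\pm1\})=(\mathbb C^2\otimes_{\mathbb R}\mathbb R^2)/W(B_2).$$
Rotation of $\mathbb R^2$ through $\pi/4$ normalises $W(B_2)$. It gives a graded Poisson automorphism exchanging the two 2d leaves.

For general $\theta$, Lemma 2.4 lifts this to a $\mathbb C^\times$-equivariant isomorphism $\mathfrak M_{(0,\theta)}(\alpha)\to\mathfrak M_{(0,\theta')}(\alpha)$. Let $g$ be the induced map on $N$. By Lemma 2.3 we can take $\theta'=g\theta$. The fibres over the two leaves have classes $\pm\bar\delta$ and $\pm\bar e_1$, by Theorem 2.1(4). Hence $g\in W\tau$.

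The varieties $\mathfrak M_{(\lambda,\theta)}(\alpha)$ form a graded Poisson deformation over $N^*_{\mathbb C}$. Its period map is a linear isomorphism onto $H^2$, by Lemma 2.3(3). It is therefore the universal graded deformation ([Nm], [Lo, Prop. 2.6]).

By universality, our isomorphism extends to isomorphisms
$$\mathfrak M_{(\lambda,\theta)}(\alpha)\cong\mathfrak M_{(g\lambda,g\theta)}(\alpha),$$
which induce $g$ on $H_2$. Contracting curves as in Lemma 2.3(2) extends this to nongeneral $\theta$. Composing with an element of $W$ gives $\tau$. ∎

## 4. Twistor families and rational curves

Throughout this section $\alpha$ is basic and $n=p(\alpha)$. Counting curves in a twistor family goes back to Bryan and Leung [BrL]; for family invariants in general, see [LO]. The idea of comparing structures at infinity by confining curves behind wide regions of bounded geometry is taken from Groman [Gr]. In our setting the symplectic forms also differ at infinity, and we interpolate between them using Kähler potentials.

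### 4.1. Bounded geometry

Put $U=\prod_iU(\alpha_i)/U(1)$, and let $\boldsymbol\mu$ be the quadratic hyperkähler moment map. Call $\xi\in N^*\otimes\mathbb R^3$ *free* if $\xi\cdot\gamma\ne0$ for all $0<\gamma<\alpha$. The free parameters form a connected open set.

For free $\xi$, the quotient $Y_\xi=\boldsymbol\mu^{-1}(\xi)/U$ is a complete hyperkähler manifold. It has complex structures $J_u$ and Kähler forms $\omega_u=\sum u_j\omega_j$, for $u\in S^2$. Suppressing universal constants, $[\omega_j]=\xi_j$. Moreover $(Y_\xi,J_1,\omega_2+i\omega_3)$ is $\mathfrak M_{(\lambda,\theta)}(\alpha)$ with $\theta=\xi_1$ and $\lambda=\xi_2+i\xi_3$. The other complex structures are obtained by rotating $\xi$ [N1].

**Lemma 4.1.** *Let $\xi$ range over a compact set of free parameters. There are $r,c>0$, independent of $\xi$, $u$ and $y\in Y_\xi$, with the following property. A nonconstant compact $J_u$-holomorphic curve through $y$, with no boundary in the ball $B(y,r)$, has area at least $c$ in that ball.*

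*Moreover, the family $Y_\xi$, with its tautological bundles, is smoothly trivial along any path of free parameters.*

*Proof.* All constants below are uniform in $\xi$ and in $x\in\boldsymbol\mu^{-1}(\xi)$.

Let $E\ne0,1$ be a graded orthogonal projection of $\bigoplus\mathbb C^{\alpha_i}$, and let $x''$ be the off-diagonal part of $x$ with respect to $E$. The circle generated by $E$ fixes the diagonal part, so its moment map is quadratic in $x''$. Its value is $\xi\cdot\dim(\operatorname{im}E)\ne0$. Hence $\|x''\|$ is bounded below.

The spectrum of a lift of $t\in U\setminus\{1\}$ splits into two parts separated by at least a constant times $d(t,1)$. Taking $E$ to be the corresponding spectral projection gives, for some $c_0>0$,
$$\|tx-x\|\ge c_0\,d(t,1),\qquad\|Xx\|\ge c_0\|X\|\quad(X\in\mathfrak u).\tag{4.1}$$
So $d\boldsymbol\mu_x$ has a bounded right inverse $R_x$, with image the orthogonal sum $\bigoplus_jJ_j\mathfrak ux$. Integrating the bounded equivariant equation $\dot x=R_x\dot\xi$ trivialises the family along a path.

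Next consider the slice
$$\{z\perp\mathfrak ux:\boldsymbol\mu(x+z)=\xi\}.$$
Its equation is $z=h-R_x\boldsymbol\mu(z)$, with $h$ in the orthogonal complement $H_x$ of the quaternionic span of $\mathfrak ux$. For a uniform small $r_0$, it is therefore a graph of slope $O(r_0)$ over the ball of radius $r_0$ in $H_x$.

This graph injects into $Y_\xi$. Indeed, suppose $t(x+z)=x+z'$. By (4.1), $t=e^X$ with $\|X\|=O(r_0)$. Pairing $z'-z=(e^X-1)(x+z)$ with $Xx$ gives
$$0=\|Xx\|^2(1+O(r_0)),$$
so $X=0$.

The forms $\omega_j$ pull back to the restrictions of the flat forms, and together they determine the metric and the $J_u$. So every point has a chart of uniform size in which these tensors are $O(r_0)$-close to flat ones. Coning off loops in these charts gives a uniform isoperimetric inequality. The area bound is then the monotonicity lemma [Si, §4.3]. ∎

Consequently, a connected curve of area at most $a$ cannot cross a region of $Y_\xi$ wider than a constant $R(a)$. This remains true if the structures are changed outside the region, provided that the new forms tame the new almost complex structures and $a$ bounds the symplectic area.

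### 4.2. Counting curves

Let $M$ be a manifold of real dimension $4n$, with closed forms $\omega_1,\omega_2,\omega_3$ such that every $\omega_u$ is nondegenerate. Let $J_u$ be a smooth family of almost complex structures tamed by $\omega_u$. Since $\omega_u$ is connected to $-\omega_u$, we have $2c_1=0$.

Fix $0\ne A\in H_2(M,\mathbb Z)$. Fix also a triple $P=(P_1,P_2,P_3)$ of properly embedded oriented submanifolds, with $P_1$ compact and with total codimension $4n+2$.

An *$A$-curve* is a stable genus zero map of class $A$ that meets $P_1$ and is $J_u$-holomorphic for some $u$. A compact neighbourhood $K$ of $P_1$ is *isolating* if every $A$-curve in $K$ lies in its interior. By Gromov compactness, this condition persists under small perturbations of the data.

Perturb $P$ generically, and perturb $J_u$ to a generic family depending also on $z\in\mathbb P^1$. Define $\mathrm{GW}_K(A,P)$ as the signed number of pairs $(u,f)$, where $f:\mathbb P^1\to K$ is holomorphic of class $A$ and sends $0,1,\infty$ to $P_1,P_2,P_3$.

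This is the construction of [MS, §§6.7, 7.1], with the extra parameter $u$. The unconstrained moduli space has dimension $4n+2$. Replacing multiply covered bubbles by simple ones does not change $c_1$. So, after imposing $P$, configurations with $e\ge1$ bubbles have dimension $-2e$, or $1-2e$ in a one-parameter family. They therefore do not occur. Solutions cannot leave through $\partial K$, and the usual cobordism argument gives three properties.

- The count is constant along any homotopy of the data for which $K$ stays isolating.
- It is zero if $K$ contains no $A$-curve.
- It can be computed without perturbing if all constrained stable maps are smooth and transversely cut out.

If all $A$-curves lie in one compact set, the count is the same for all large $K$, and we write $\mathrm{GW}(M;A,P)$. By Lemma 4.1 this applies to $Y_\xi$.

It also applies uniformly along a trivialised path of free parameters. Indeed, $\|x\|$ is $1$-Lipschitz on each fibre and proper on the total space. Hence $\mathrm{GW}(Y_\xi;A,P)$ is constant along such a path.

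### 4.3. Independence of the metric

**Proposition 4.2.** *Let $Y=\mathfrak M_{(\lambda,\theta)}(\alpha)$ and $Y'=\mathfrak M_{(\lambda',\theta')}(\alpha')$, with $\theta,\theta'$ general. Let $\phi:Y\to Y'$ be a biholomorphism that preserves the holomorphic symplectic form and satisfies $\phi^*\theta'=\theta$ in $H^2$. Then*
$$\mathrm{GW}(Y;A,P)=\mathrm{GW}(Y';\phi_*A,\phi(P)).$$

*Proof.* Identify $Y$ with $Y'$ by $\phi$, and write $\Omega=\omega_2+i\omega_3$ for the symplectic form.

For any Kähler form $\kappa$, all the forms $u_1\kappa+u_2\omega_2+u_3\omega_3$ are nondegenerate. For $u_1\ne0$ this follows from $\Omega(X,J_1X)=0$. For $u_1=0$ it follows from the nondegeneracy of $\Omega$. If $[\kappa]=\theta$, their periods on $A$ are bounded by a constant $a$ independent of $\kappa$.

Let $\omega$ be the quotient Kähler form of $Y$. Let $\omega'_\varepsilon$ be that of $Y'$ for the stability parameter $\varepsilon\theta'$. The form $\omega-\omega'_1$ is exact. Also $H^1(Y,\mathcal O)=0$, since $Y$ resolves a Stein space with rational singularities. So
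$$\omega=\omega'_1+i\partial\bar\partial h$$
for a smooth real function $h$. We have no control on the growth of $h$.

*Step 1: potentials.* On the stable part of $\mu^{-1}(\lambda')$, the pullback of $\omega'_\varepsilon$ has the potential [HKLR, §3]
$$\varrho_\varepsilon(x)=\inf_{t\in G(\alpha')}\Big(\tfrac12\|tx\|^2+\varepsilon\chi(t)\Big).$$
Here $\chi$ is a fixed real multiple of the logarithm of the modulus of the character $\theta'$. The function $\psi_\varepsilon=\varrho_\varepsilon-\varepsilon\varrho_1$ is invariant, and
$$\omega'_\varepsilon=\varepsilon\omega'_1+i\partial\bar\partial\psi_\varepsilon.$$

Since $\varrho_\varepsilon$ is concave in $\varepsilon$, we have $\psi_\varepsilon\ge(1-\varepsilon)\varrho_0$ for $0<\varepsilon\le1$. For an upper bound, choose the representative $x$ at which the infimum for $\varepsilon=1$ is attained at $t=1$. Then $\psi_\varepsilon\le\frac12\|x\|^2$, and the right side is a continuous function $\nu$ on $Y$. Thus
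$$\tfrac12\varrho_0\le\psi_\varepsilon\le\nu\qquad(0<\varepsilon\le\tfrac12).\tag{4.2}$$
Invariant polynomials are bounded on the sublevel sets of $\varrho_0$. Since $Y$ is proper over the affine quotient, these sets are relatively compact.

*Step 2: interpolation.* Let $K$ be a compact set whose interior contains the closed $R(a)$-neighbourhood of $P_1$ in the metric of $Y$. Put $m=\max_K\nu+3$. Choose a compact neighbourhood $K'$ of $K$ with $\varrho_0>2m+6$ near $\partial K'$. Then choose $\varepsilon\le\frac12$ so small that $|\varepsilon h|<1$ near $K'$.

By (4.2),
$$\varepsilon h+m>\psi_\varepsilon+1\ \text{ near }K,\qquad\psi_\varepsilon>\varepsilon h+m+1\ \text{ near }\partial K'.$$
Let $\psi$ be the regularised maximum [De, I.5.18] of $\varepsilon h+m$ and $\psi_\varepsilon$ on $K'$, extended by $\psi_\varepsilon$ outside $K'$. Then
$$\kappa_0=\omega'_1+\varepsilon^{-1}i\partial\bar\partial\psi$$
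is a Kähler form of class $\theta$. It equals $\omega$ near $K$, and it equals $\kappa_1:=\varepsilon^{-1}\omega'_\varepsilon$ outside $K'$.

*Step 3: comparison.* Consider the triples $(\kappa_s,\omega_2,\omega_3)$, where $\kappa_s=(1-s)\kappa_0+s\kappa_1$. For $s=1$ we obtain the twistor family of $(\lambda',\varepsilon\theta')$, reparametrised and scaled by factors at least $1$.

The space of tamed almost complex structures is contractible. So we can choose tamed families $J^s$ such that

- $J^1$ is this twistor family;
- $J^s=J^1$ outside a compact neighbourhood of $K'$;
- $J^0$ is the twistor family of $Y$ on $K$.

By Lemma 4.1 for $(\lambda',\varepsilon\theta')$, the $A$-curves for all $s$ lie in one compact set. So the counts for $s=0$ and $s=1$ agree.

The count for $s=1$ is $\mathrm{GW}(Y';A,P)$, by constancy along the path from $\varepsilon\theta'$ to $\theta'$. For $s=0$, Lemma 4.1 for $Y$ confines every $A$-curve to the interior of $K$. There the data are those of $Y$, so this count is $\mathrm{GW}(Y;A,P)$. ∎

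### 4.4. Detecting the walls

Call a free $\xi$ *very general* if the vectors $\xi\cdot\gamma\in\mathbb R^3$, for $0<\gamma<\alpha$, are parallel only when the classes $\bar\gamma$ are proportional.

**Proposition 4.3.** *Let $\xi$ be very general.*

1. *If $\mathrm{GW}(Y_\xi;A,P)\ne0$, then $A$ spans a wall $\ell$ and $\dim P_1\ge2k(\ell)$.*
2. *For every wall $\ell$, there are $A\in\ell$ and $P$ with $\dim P_1=2k(\ell)$ and $\mathrm{GW}(Y_\xi;A,P)\ne0$.*

*Proof.* The deformation parameter $\lambda_u$ of $(Y_\xi,J_u)$ is the component of $\xi$ orthogonal to $u$. Every compact curve is contracted by the resolution
$$\pi_u:(Y_\xi,J_u)\to\mathfrak M_{(\lambda_u,0)}(\alpha).$$
This map is an isomorphism unless $u$ spans $\xi(\ell)$ for a wall $\ell$. In that case $(\lambda_u,0)$ is subgeneric on $\ell$, and all curve classes lie in $\ell$.

Symplectic resolutions are semismall [Ka], so the exceptional locus has real codimension at least $2k(\ell)$. A submanifold of smaller dimension can be perturbed off it. This proves (1).

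For (2), fix such a $u$ and put $k=k(\ell)$. Take the local model $B\times\tilde S$ of Lemma 2.5. The components $F_j$ of the central fibre of $\tilde S$ are copies of $\mathbb P^k$. Number them so that the lines in $F_1$ have least area, and let $A$ be the class of these lines.

A curve of class $A$ can be holomorphic only for this $u$, because $\xi\cdot A$ must be a positive multiple of $u$. If it meets the local model, minimality of the area makes it a line in some $\{b\}\times F_j$.

*The lines are regular in the family.* For a parametrised line $f$,
$$f^*TY=\mathcal O(2)\oplus\mathcal O(1)^{k-1}\oplus\mathcal O^{2n-2k}\oplus\mathcal O(-1)^{k-1}\oplus\mathcal O(-2).$$
So the linearised Cauchy–Riemann operator at fixed $u$ has a cokernel of real dimension two. It suffices to show that $T_uS^2$ injects into this cokernel.

Suppose $(u+tw,f_t)$ solves the equation to first order in $t$. A $J_u$-holomorphic map pulls $\omega_{u'}$ back to zero pointwise whenever $u'\perp u$. Hence $f_t^*\omega_{w-t|w|^2u}$ vanishes to first order. Integrating over $\mathbb P^1$ gives $|w|^2\omega_u(A)=0$, so $w=0$.

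*Choice of $P$.* Take $P_1$ compact of dimension $2k$ in the local model, in general position, with
$$P_1\cdot(B\times F_1)\ne0,\qquad P_1\cdot(B\times F_j)=0\quad(j\ne1).$$
For $T^*\mathbb P^k$, perturb the zero section, whose self-intersection is $\pm(k+1)$. For a Kleinian resolution, use the nondegeneracy of the intersection form.

Let $H$ be very ample on $(Y_\xi,J_u)$. Take $P_2$ to be a general intersection of $k$ hyperplane sections, and $P_3$ a further general hyperplane section.

A solution consists of a point of $P_1\cap(\{b\}\times F_j)$, a point of $P_2$ in the same projective space, and a point of $P_3$ on the line joining them. These three points are distinct. So they determine a unique parametrised line, and there are no nodal solutions. All the intersections are transverse.

The parametrised lines in $B\times F_j$ form a connected complex manifold. Its moduli orientation therefore agrees with its complex orientation up to one overall sign. The terms with $j\ne1$ contribute zero, and
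$$\mathrm{GW}(Y_\xi;A,P)=\pm\big(P_1\cdot(B\times F_1)\big)(H^k\cdot F_1)(H\cdot A)\ne0.\qquad∎$$

## 5. Arrangements and isomorphisms

### 5.1. Recovering the secondary arrangement

*Proof of Theorem 1.3.* By Lemma 2.4, the isomorphism lifts to a symplectic isomorphism $\phi:Y_C\to Y'_{C'}$ of resolutions. No lifting is needed in the smooth case, and from now on we use only that $\phi$ is holomorphic and symplectic.

Put $g=\phi_*:N_\alpha\to N_{\alpha'}$. Comparing the classes of the symplectic forms gives $\lambda'=g\lambda$. Since $\phi$ preserves complete curves, Lemma 2.3(1) gives $C'=gC$.

Choose $\tilde\theta\in C$ such that $\tilde\theta$ and $g\tilde\theta$ are both general. Proposition 4.2 shows that $\phi$ preserves all the counts for these parameters. On each side, join the parameter to a very general one by a path of free parameters. We obtain a diffeomorphism $Y_\xi\to Y'_{\xi'}$ that induces $g$ and preserves the counts.

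By Proposition 4.3, $g\ell$ is a wall for every wall $\ell$, and $k(g\ell)\le k(\ell)$. Applying the same argument to $\phi^{-1}$ proves (1).

Finally, $g\theta$ and $\theta'$ lie in $\overline{C'}$ and kill the same curves, namely those contracted by the resolution. By Lemma 2.3(1), they lie on the same facets of $C'$. Hence $\zeta'\sim g\zeta$. ∎

*Proof of Corollary 1.4.* The primitive vectors on walls form a finite spanning set. So there are only finitely many possible $g$, which proves (1).

For (2), sufficiency follows from Lemma 2.3(2). For necessity, note that the primitive vectors on walls are the indicator functions of proper nonempty vertex sets that are connected and have connected complement. By Theorem 2.1(4), the corresponding minimal cut has $k+1$ edges.

Each arrow $h$ gives a weight $w_h\in N^*$, which is primitive unless $h$ is a loop. Consider the norm
$$\|x\|=\sum_h|w_h(x)|.$$
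For $x\in N$, it is the minimum of $\sum(k+1)$ over all expressions of $x$ as a sum of primitive vectors on walls. One inequality is the triangle inequality. For the other, decompose $x$ by its superlevel sets and split each resulting cut into minimal cuts.

So the map $g$ of Theorem 1.3 preserves this norm. The hyperplanes where the norm is not smooth, together with the jumps in its derivative, determine the nonzero weights $\pm w_h$ with multiplicity. The dimension then determines the number of loops. Hence $g$ identifies the two symplectic representations. ∎

### 5.2. Distinguishing the quiver varieties

**Proposition 5.1.** *Let $\alpha,\alpha'\in\mathcal L$, and let $g$ satisfy (1) and (3) of Theorem 1.3. Then $\alpha=\alpha'$ and $g\in\Gamma_\alpha$.*

*Proof.* We have $g\mathcal D=\mathcal D'$ and $g\mathcal F=\mathcal F'$. The four rows of Proposition 3.2 are distinguished by $N/\mathbb Z\mathcal D$ and by whether $\mathcal F$ is empty. So $\alpha$ and $\alpha'$ lie in the same row, and $g$ restricts to an isomorphism of root systems $\mathcal D\to\mathcal D'$.

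*The vectors $\mathrm{III}(2\Delta)$.* Here $\mathcal D$ has type $A_1\times\Delta$ and generates $N$, so $\Delta=\Delta'$. An automorphism preserving both factors is a product of reflections and a diagram automorphism of $\Delta$. The latter fixes $\vartheta$, so it extends to the weighted graph. The factors can be exchanged only when $\Delta=A_1$, and then $\tau$ exchanges them.

In the other rows $\mathcal D=\Phi$. After composing with an element of $W'$, we may assume that $g$ takes simple roots to simple roots. We show that it then comes from an isomorphism of weighted graphs.

*Types I and III.* The map $g$ takes the orbits $W\bar e_v$ to the orbits $W'\bar e_{v'}$. In Type III there is only one orbit. In Type I the two orbits lie over $1$ and $-1$ in $N/\mathbb Z\Phi$.

We have $we_v=e_v+(\Lambda_v-w\Lambda_v)$. So $\bar e_v$ is the least element of its orbit in the order defined by the simple roots, and the barycentre of the orbit is $\bar e_v+\Lambda_v$. It follows that $g\bar e_v=\bar e_{v'}$ and $g\Lambda_v=\Lambda_{v'}$.

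Thus $g$ matches the Dynkin blocks and their attachments. The number of edges $ab$ is then determined by the total size.

*Type II.* It suffices to show that $g\Lambda_a=\Lambda_{a'}$, since the total size then determines the loops. If $\Phi$ is empty or has two components, this is immediate from Table 1. So suppose $\Phi$ is irreducible, and let $Y$ be a resolution.

If there is a loop, then $\Lambda_a=\vartheta$ and $Y$ is the product of $\mathbb C^2$ with a resolved quiver surface. Hence $b_4(Y)=0$.

Otherwise $(\Lambda_a,\Lambda_a)=4$. By Nakajima's theorem [N2, §10], $b_4(Y)$ is the dimension of the zero weight space in the irreducible representation of highest weight $\Lambda_a$. This is positive.

Root lattices of types $A$ and $E$ have at most one dominant vector of square $4$. In type $D_r$ with $r\ge5$ there are two, namely $2\epsilon_1$ and $\epsilon_1+\dots+\epsilon_4$. Their representations are the traceless symmetric square and the fourth exterior power of $\mathbb C^{2r}$. These give $b_4=r-1$ and $b_4=\binom r2$, which differ. So $b_4$ settles every case except $D_4$.

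In type $D_4$, the three dominant vectors of square $4$ are permuted by triality. So $\alpha=\alpha'$, and we may take $\Lambda_a=2\epsilon_1$, with $b_4=3$. Let $T\subset S^2N_{\mathbb Q}$ be the image of $H_4(Y,\mathbb Q)$ under the dual of the cup product.

For $j\in\{2,3,4\}$, put $\rho_\pm=\epsilon_1\pm\epsilon_j$, so that $\alpha=\rho_++e_a+\rho_-$. For generic $\lambda$ killing $\rho_\pm$, all three summands lie in $\Sigma_{(\lambda,0)}$. The corresponding point has ext-quiver $1=1=1$. Its fibre is $\mathbb P^1\times\mathbb P^1$, with rulings of classes $\pm\rho_+$ and $\pm\rho_-$.

Therefore $T$ contains $\rho_+\rho_-=\epsilon_1^2-\epsilon_j^2$. Since $b_4=3$, these three elements span $T$. The space $T$ is preserved by $W$ and by diffeomorphisms, and hence by $g$.

If $g\Lambda_a\ne\Lambda_a$, then
$$g\rho_++g\rho_-=\epsilon_1+\epsilon_2+\epsilon_3\pm\epsilon_4.$$
The roots $g\rho_\pm$ then involve disjoint pairs of coordinates, so their product does not lie in $T$. This is a contradiction. ∎

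*Proof of Theorem 1.1.* Proposition 3.1 gives the existence of $\alpha$. If $\mathfrak M_\zeta(\alpha)\cong\mathfrak M_{\zeta'}(\alpha')$ with $\alpha,\alpha'\in\mathcal L$, then Theorem 1.3 and Proposition 5.1 give $\alpha=\alpha'$ and $\zeta'\sim g\zeta$ for some $g\in\Gamma_\alpha$. For smooth varieties this requires only a holomorphic symplectic isomorphism. The converse follows from Proposition 3.3 and Lemma 2.3(2). ∎

## References

- [BC] G. Bellamy, A. Craw, *Birational geometry of symplectic quotient singularities*, Invent. Math. 222 (2020).
- [BCS] G. Bellamy, A. Craw, T. Schedler, *Birational geometry of quiver varieties and other GIT quotients*, arXiv:2212.09623.
- [BS] G. Bellamy, T. Schedler, *Symplectic resolutions of quiver varieties*, Selecta Math. 27 (2021).
- [BL] R. Bezrukavnikov, I. Losev, *Etingof's conjecture for quantized quiver varieties*, Invent. Math. 223 (2021).
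- [BrL] J. Bryan, N. C. Leung, *The enumerative geometry of K3 surfaces and modular forms*, J. Amer. Math. Soc. 13 (2000).
- [Ca] S. Castellan, *Automorphism groups of deformations and quantizations of Kleinian singularities*, arXiv:2309.17350.
- [CB1] W. Crawley-Boevey, *Geometry of the moment map for representations of quivers*, Compositio Math. 126 (2001).
- [CB2] W. Crawley-Boevey, *Decomposition of Marsden–Weinstein reductions for representations of quivers*, Compositio Math. 130 (2002).
- [CB3] W. Crawley-Boevey, *Normality of Marsden–Weinstein reductions for representations of quivers*, Math. Ann. 325 (2003).
- [Da] W. Danielewski, *On a cancellation problem and automorphism groups of affine algebraic varieties*, preprint, Warsaw, 1989.
- [De] J.-P. Demailly, *Complex analytic and differential geometry*, online book.
- [Gr] Y. Groman, *Floer theory and reduced cohomology on open manifolds*, Geom. Topol. 27 (2023).
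- [HKLR] N. Hitchin, A. Karlhede, U. Lindström, M. Roček, *Hyperkähler metrics and supersymmetry*, Comm. Math. Phys. 108 (1987).
- [Ka] D. Kaledin, *Symplectic singularities from the Poisson point of view*, J. Reine Angew. Math. 600 (2006).
- [Ko] R. Kotani, *A Torelli-type theorem for hyperkähler quotients*, arXiv:2608.08680.
- [LO] H.-V. Lê, K. Ono, *Parameterized Gromov–Witten invariants and topology of symplectomorphism groups*, arXiv:0704.3899.
- [LS] S. Lewis, P. Shlykov, *Nakajima quiver varieties in dimension four*, arXiv:2510.15160.
- [Lo] I. Losev, *Deformations of symplectic singularities and orbit method for semisimple Lie algebras*, Selecta Math. 28 (2022).
- [Ma] A. Maffei, *A remark on quiver varieties and Weyl groups*, Ann. Sc. Norm. Super. Pisa (5) 1 (2002).
- [MS] D. McDuff, D. Salamon, *J-holomorphic curves and symplectic topology*, 2nd ed., Amer. Math. Soc., 2012.
- [MN] K. McGerty, T. Nevins, *Kirwan surjectivity for quiver varieties*, Invent. Math. 212 (2018).
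- [Ng] T. Nagaoka, *The universal Poisson deformation of hypertoric varieties and some classification results*, Pacific J. Math. 313 (2021).
- [N1] H. Nakajima, *Instantons on ALE spaces, quiver varieties, and Kac–Moody algebras*, Duke Math. J. 76 (1994).
- [N2] H. Nakajima, *Quiver varieties and Kac–Moody algebras*, Duke Math. J. 91 (1998).
- [Nm] Y. Namikawa, *Poisson deformations of affine symplectic varieties*, Duke Math. J. 156 (2011).
- [Si] J.-C. Sikorav, *Some properties of holomorphic curves in almost complex manifolds*, in *Holomorphic curves in symplectic geometry*, Progr. Math. 117, Birkhäuser, 1994.
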